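# Energy equality in weak-in-time Onsager spaces: a proof by level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cheskidov–Luo criterion for energy equality in the Navier–Stokes equations, in its full range. One application of Fubini's theorem shows that the Littlewood–Paley blocks of the velocity satisfy a space-time weak-$L^q$ bound with $q>3$. The energy flux then vanishes by Chebyshev's inequality. The same computation reaches the endpoint class $L^{4,w}(0,T;L^{4,w})$, which answers a question of Wang, Wei and Ye.

## 1. Introduction

Let $\Omega=\mathbb R^3$ or $\mathbb T^3$, let $\nu>0$ and $T<\infty$, and put $Q=(0,T)\times\Omega$. A *weak solution* is a divergence-free field $u\in L^2(0,T;H^1)$ that is weakly continuous from $[0,T]$ to $L^2$ and solves
$$\partial_tu+\operatorname{div}(u\otimes u)-\nu\Delta u+\nabla P=0$$
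in distributions, that is, against divergence-free test fields. Weak continuity implies $\sup_t\|u(t)\|_2<\infty$. No energy inequality is assumed. The *energy equality* is
$$\|u(t_1)\|_2^2+2\nu\int_{t_0}^{t_1}\|\nabla u\|_2^2\,dt=\|u(t_0)\|_2^2\qquad\text{for all }0\le t_0\le t_1\le T. \tag{E}$$

We write $L^{\beta,w}$ for weak $L^\beta$. Our aim is a simple proof of the main theorem of [3].

**Theorem 1** (Cheskidov–Luo [3, Theorem 1.1]). *Let $1\le\beta<p\le\infty$ and $\frac2p+\frac1\beta<1$, and put $\alpha=\frac2\beta+\frac2p-1$. Every weak solution in $L^{\beta,w}(0,T;B^\alpha_{p,\infty})$ satisfies (E).*

### Previous results

Lions [7] proved (E) for $u\in L^4_tL^4_x$. Shinbrot [8] proved it for $u\in L^\beta_tL^p_x$ with $\frac1\beta+\frac1p=\frac12$ and $p\ge4$. Building on Constantin, E and Titi [4], Cheskidov, Constantin, Friedlander and Shvydkoy [2] proved a flux estimate that gives (E) in $L^3_tB^{1/3}_{3,\infty}$.

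For weak-in-time hypotheses, Leslie and Shvydkoy [6] treated a first blow-up with $\|u(t)\|_\infty\lesssim(T-t)^{-1/2}$. Tan and Yin [9] treated suitable weak solutions in $L^{2,w}_t\mathrm{BMO}$. Both use iterative local energy arguments. Wang, Wei and Ye [10] proved the energy equality for Leray–Hopf solutions in $L^4_tL^{4,w}_x$, and in $L^{\beta,w}_tL^{p,w}_x$ with $\frac1\beta+\frac1p=\frac12$ and $p>4$. They state the case $L^{4,w}_tL^{4,w}_x$ as an open problem.

The only proof of the whole of Theorem 1 that I know is the original one. It imports the flux estimate of [2] and interpolates each block between $L^2$ and $L^p$. It then splits the time interval into two sets that depend on the cutoff frequency. On each set it runs a separate three-factor Hölder argument, with the perturbed exponents $\beta/(1+\epsilon)$ and $\beta/(1-\epsilon)$, followed by a distribution-function estimate.

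### What is new

We replace that argument by the two displays (2) and (3) below. They concern a single block and involve no cutoff frequency, splitting of time, Hölder inequality or small parameter. Each of the two conditions on $(\beta,p)$ is used exactly once, to make the integral of a power converge.

The remaining step, from the blocks to (E), is the known Onsager-type criterion of [2, 4, 5]. We prove it in full using the identity of Duchon and Robert [5], so no flux estimate is quoted.

The new computation also gives a stronger theorem, proved in Section 3. It allows weak $L^p$ in space and includes the endpoints $4\le\beta=p<\infty$. In particular it settles the problem from [10].

## 2. Proof of Theorem 1

Let $\lambda_j=2^j$ and let $f=\sum_{j\ge-1}f_j$ be the usual inhomogeneous Littlewood–Paley decomposition in $x$. Thus $\|f\|_{B^\alpha_{p,\infty}}=\sup_j\lambda_j^\alpha\|f_j\|_p$. We use only the textbook inequalities [1, Chapter 2]
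$$\|f_j\|_2\le C\|f\|_2,\qquad \sum_j\lambda_j^2\|f_j\|_2^2\le C\|f\|_{H^1}^2,\qquad \|\nabla f_j\|_3\le C\lambda_j\|f_j\|_3 .$$

Put
$$K=\sup_{j,t}\|u_j(t)\|_2^2,\qquad \varepsilon_j=\lambda_j^2\|u_j\|_{L^2(Q)}^2,\qquad c_j=\lambda_j^{1/3}\|u_j\|_{L^3(Q)} .$$
For every weak solution, $K<\infty$ and $\sum_j\varepsilon_j<\infty$. The hypothesis of the theorem gives a constant $M>0$ such that
$$\big|\{t\in(0,T):\lambda_j^\alpha\|u_j(t)\|_p>\tau\}\big|\le M\tau^{-\beta}\qquad\text{for all }j\ge-1,\ \tau>0. \tag{1}$$
Finally, with the convention $1/\infty=0$, let
$$q=2+\beta\Big(1-\frac2p\Big)=4-\alpha\beta .$$
The condition $\frac2p+\frac1\beta<1$ says exactly that $q>3$.

### Step 1. Level sets

Fix $j$ and $\sigma>0$. Let $\mu_j(\sigma)$ be the measure of $\{(t,x)\in Q:|u_j|>\sigma\}$, and let $V(t)$ be the measure of its slice at time $t$. Chebyshev's inequality gives
$$V(t)\le K/\sigma^2,\qquad\text{and}\qquad V(t)>v>0\ \Longrightarrow\ \|u_j(t)\|_p>\sigma v^{1/p}.$$
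The implication also holds for $p=\infty$. By Fubini's theorem and (1),
$$\mu_j(\sigma)=\int_0^{K/\sigma^2}\big|\{t:V(t)>v\}\big|\,dv\le M(\lambda_j^\alpha\sigma)^{-\beta}\int_0^{K/\sigma^2}v^{-\beta/p}\,dv=A\,\lambda_j^{q-4}\sigma^{-q}. \tag{2}$$
The last integral converges because $\beta<p$, and $A=MK^{1-\beta/p}/(1-\beta/p)$.

### Step 2. The numbers $c_j$ tend to zero

Put $\sigma=\lambda_js$. The quantity $\lambda_j^4s^2\mu_j(\lambda_js)$ is at most $\varepsilon_j$ by Chebyshev's inequality on $Q$, and at most $As^{2-q}$ by (2). The layer-cake formula therefore gives
$$c_j^3=3\int_0^\infty\lambda_j^4s^2\mu_j(\lambda_js)\,ds\le3\int_0^\infty\min\{\varepsilon_j,\,As^{2-q}\}\,ds=\frac{3(q-2)}{q-3}\big(A\,\varepsilon_j^{\,q-3}\big)^{\frac1{q-2}}. \tag{3}$$
The last integral converges because $q>3$. Since $\varepsilon_j\to0$, the sequence $(c_j)$ is bounded and tends to zero. Hence
$$S_k:=\sum_{j\ge-1}2^{-|j-k|/3}c_j\longrightarrow0\qquad\text{as }k\to\infty .$$

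### Step 3. The energy flux

The following lemma completes the proof of Theorem 1.

**Lemma.** *A weak solution with $\liminf_{k\to\infty}S_k=0$ satisfies (E).*

*Proof.* Fix an even function $\phi\in C_c^\infty(\{|y|<\frac12\})$ with integral $1$. For $k\ge 0$ and $\ell=2^{-k}$ put
$$\phi_\ell=\ell^{-3}\phi(\cdot/\ell),\qquad u^\ell=\phi_\ell*u,\qquad \rho=\phi_\ell*\phi_\ell,$$
where functions on $\mathbb T^3$ are regarded as periodic functions on $\mathbb R^3$. The kernel $\rho$ is even, is supported in $\{|y|\le\ell\}$, and satisfies $\|\nabla\rho\|_1\le C\lambda_k$.

Let $\mathbb P$ be the orthogonal projection of $L^2$ onto divergence-free fields. Then
$$\partial_tu^\ell=\nu\Delta u^\ell-\mathbb P\operatorname{div}\big(\phi_\ell*(u\otimes u)\big).$$
The right side lies in $L^\infty_tL^2_x$, because $u\in L^\infty_tL^2_x$ and $u\otimes u\in L^\infty_tL^1_x$. So the weakly continuous map $u^\ell:[0,T]\to L^2$ is Lipschitz. Pairing the equation with $u^\ell$ gives, for all $t_0\le t_1$,
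$$\tfrac12\|u^\ell(t_1)\|_2^2-\tfrac12\|u^\ell(t_0)\|_2^2+\nu\int_{t_0}^{t_1}\|\nabla u^\ell\|_2^2\,dt=\int_{t_0}^{t_1}\Pi_k\,dt, \tag{4}$$
where, writing $a=u(t,x)$ and $b=u(t,x-y)$,
$$\Pi_k=\int_\Omega(u\otimes u):\nabla(\rho*u)\,dx=\int_{\mathbb R^3}\!\int_\Omega(\nabla\rho(y)\cdot a)\,(a\cdot b)\,dx\,dy .$$
For almost every $t$ we have $u(t)\in H^1\subset L^3$, so the cubic integrals here and below converge absolutely.

The substitution $(x,y)\mapsto(x-y,-y)$ exchanges $a$ and $b$ and reverses the sign of $\nabla\rho$. Hence
$$\Pi_k=\tfrac12\iint\nabla\rho\cdot(a-b)\;(a\cdot b)\,dx\,dy=-\tfrac14\iint\nabla\rho\cdot(a-b)\;|a-b|^2\,dx\,dy. \tag{5}$$
For the second equality, write $2a\cdot b=|a|^2+|b|^2-|a-b|^2$. The term with $|a|^2$ vanishes because $\int\nabla\rho\cdot(a-b)\,dy=-\rho*\operatorname{div}u=0$. The term with $|b|^2$ equals it, by the same substitution.

Let $\delta_yu=u-u(\cdot-y)$. For $|y|\le\ell$ we have
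$$\|\delta_yu_j\|_3\le\min\{2\|u_j\|_3,\ \ell\|\nabla u_j\|_3\}\le C\min\{1,2^{j-k}\}\|u_j\|_3 .$$
Taking $L^3$ norms in time and summing over $j$ gives
$$\lambda_k^{1/3}\|\delta_yu\|_{L^3(Q)}\le C\sum_j\min\{1,2^{j-k}\}\,2^{(k-j)/3}c_j\le CS_k .$$
So (5) yields $\int_0^T|\Pi_k|\,dt\le CS_k^3$.

Now let $k\to\infty$ in (4) along a sequence on which $S_k\to0$. Since $u^\ell(t)\to u(t)$ in $L^2$ for every $t$, and $\nabla u^\ell\to\nabla u$ in $L^2(Q)$, we obtain (E). ∎

**Remark.** For $\alpha=0$ we have $q=4$, and Step 1 is a weak-type version of the familiar reduction of Shinbrot's condition to Lions's by interpolation with $L^\infty_tL^2_x$. The usual reduction, by Hölder's inequality, would give only a bound in $L^{q,w}_tL^q_x$. That space is not contained in $L^{q,w}(Q)$, as the indicator of $\{|x|^3<1/t\}$ shows on $\mathbb R^3$. This is why we measure the level sets directly.

## 3. A stronger theorem and the endpoint

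This section is not needed for Theorem 1. Let $\|f\|_{p,w}=\sup_{\sigma>0}\sigma|\{|f|>\sigma\}|^{1/p}$ for $p<\infty$, and let $\|f\|_{\infty,w}=\|f\|_\infty$.

**Theorem 2.** *Suppose that $(\beta,p)$ is as in Theorem 1, or that $4\le\beta=p<\infty$. Put $\alpha=\frac2\beta+\frac2p-1$. Every weak solution with*
$$\sup_{j\ge-1}\ \big\|\,\lambda_j^\alpha\|u_j(\cdot)\|_{p,w}\,\big\|_{L^{\beta,w}(0,T)}<\infty \tag{6}$$
*satisfies (E). In particular, every weak solution in $L^{4,w}(0,T;L^{4,w}(\Omega))$ satisfies (E).*

*Proof.* Condition (6) is (1) with $\|\cdot\|_{p,w}$ in place of $\|\cdot\|_p$. The implication in Step 1 holds for $\|\cdot\|_{p,w}$ as well. So for $(\beta,p)$ as in Theorem 1 the proof is unchanged.

Now let $4\le\beta=p<\infty$, so that $q=p$. Constants below may depend on $u$, $p$ and $T$. The integral of $v^{-\beta/p}$ in (2) now diverges logarithmically, so we also use the trivial bound $|\{t:V(t)>v\}|\le T$. With $\sigma=\lambda_js$ and $B=M\lambda_j^{-4}s^{-p}$, Step 1 gives
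$$\mu_j(\lambda_js)\le\int_0^{K/\sigma^2}\min\{T,B/v\}\,dv\le B\Big(1+\log_+\frac{TK\lambda_j^2s^{p-2}}{M}\Big).$$
By Bernstein's inequality $\|u_j\|_\infty\le C\lambda_j^{3/2}\|u_j\|_2$, the left side vanishes unless $s\le C\lambda_j^{1/2}$. In that range the bracket is at most $C(j+2)$. Thus (2), and hence (3), holds with $A$ replaced by $C(j+2)$.

Put $r=3(p-2)$. Since $p\ge4$ and $(\varepsilon_j)$ is bounded, (3) gives
$$c_j^{\,r}\le C(j+2)\,\varepsilon_j^{\,p-3}\le C(j+2)\,\varepsilon_j .$$
By Jensen's inequality and the bound $j+2\le(k+2)(1+|j-k|)$,
$$\sum_{k\ge0}\frac{S_k^{\,r}}{k+2}\le C\sum_{k\ge0}\sum_{j\ge-1}2^{-|j-k|/3}(1+|j-k|)\,\varepsilon_j\le C\sum_j\varepsilon_j<\infty .$$
The harmonic series diverges, so $\liminf_k S_k=0$, and the Lemma gives (E).

For the last assertion take $\beta=p=4$, so that $\alpha=0$. The maps $f\mapsto f_j$ are bounded on $L^2$ and on $L^\infty$ uniformly in $j$. By real interpolation they are uniformly bounded on $L^{4,w}$. Hence $u\in L^{4,w}(0,T;L^{4,w})$ implies (6). ∎

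For example, a weak solution with $\|u(t)\|_{B^0_{p,\infty}}\le C(T-t)^{-(\frac12-\frac1p)}$ satisfies (E) whenever $4\le p\le\infty$. This recovers the Type I corollary of [3], where $p>4$, and adds the case $p=4$. We make no claim for $3<\beta=p<4$ or on the line $\frac2p+\frac1\beta=1$.
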